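\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{palatino}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

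\title[Largest prime factor of Fourier coefficients]
{A Dickman-type bound for the largest prime factor of Fourier coefficients at prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau$ be Ramanujan's function and $P(n)$ the largest prime factor of $n$.
Gun and Naik showed that, for fixed $n$, almost all primes $p$ satisfy
$P(\tau(p^{2n}))>(\log p)^{1/8}(\log\log p)^{3/8-\e}$.
We show that if $g(x)\to0$, then almost all primes $p$ satisfy
$$
P(\tau(p^m))~>~p^{g(p)}\quad\text{for all } m\ge1 .
$$
More precisely, for large $u$, the proportion of $p\le x$ for which some non-zero
$\tau(p^m)$ with $m\ge M$ has no prime factor above $x^{1/u}$ is
$O((Mu)^{-cu}+x^{-c})$. This holds for every newform of weight at least $2$, and in
that generality the dependence on $u$ is optimal up to the value of $c$.
The proof uses the recent zero-free half-plane for Dedekind zeta functions, and the
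bound is new even under the Generalized Riemann Hypothesis. Without any information
on zeros, we obtain the lower bound $(\log p)^A$ for $m\ge2$ and every $A<22/21$.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Ramanujan's function $\tau$ is given by the expansion
$$
X\prod_{n\ge1}(1-X^n)^{24}~=~\sum_{n\ge1}\tau(n)X^n .
$$
The search for prime values of $\tau$ leads to the numbers $\tau(p^{2n})$. This
article is concerned with how large a prime factor these numbers, and their
analogues for other newforms, must have.

The letters $p$ and $\ell$ always denote primes. For an algebraic integer $a$, we
write $P(a)$ for the largest prime factor of its norm, and we put $P(a)=1$ if $a$ is
zero or a unit. Densities of sets of primes are natural densities relative to the
prime counting function $\pi(x)$, and ``almost all'' means all outside a set of
density zero.

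Murty, Murty and Saradha \cite{MMS} proved that
$P(\tau(p))>\exp((\log\log p)^{1-\e})$ for almost all $p$. Luca and Shparlinski
\cite{LS} obtained $(\log p)^{33/31+o(1)}$ for the product $\tau(p)\tau(p^2)$.
Bennett, Gherga, Patel and Siksek \cite{BGPS} showed that
$P(\tau(p^m))\gg_m\log\log p$ whenever $m\ge2$ and $\tau(p)\ne0$. For fixed $m$ and
almost all $p$, the best unconditional bound we know of in the literature is
\begin{equation}\label{old}
P(\tau(p^m))~>~(\log p)^{1/8}(\log\log p)^{3/8-\e}.
\end{equation}
It is due to Bilu, Gun and Naik \cite{BGN} for odd $m$ and to Gun and Naik \cite{GN}
for even $m$; see \cite{GN2} for short intervals. These authors treat all non-CM
newforms $f$ of weight $k$ with trivial character and integer coefficients $a_f(n)$.
Under the Generalized Riemann Hypothesis (GRH), and for a fixed odd prime $q$, it is
also shown in \cite{GN} that $P(a_f(p^{q-1}))>p^{g(p)}$ for almost all $p$ if
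$g(x)\to0$, and that
\begin{equation}\label{oldGRH}
P(a_f(p^{q-1}))~\gg~p^{1/14}(\log p)^{2/7}
\end{equation}
on a set of lower density at least $1-\frac{2}{13(k-1)}$.

We shall use the following recent result: there is a $\delta\in(0,1/2]$ such that
\begin{equation}\label{Z}
\zeta_K(s)\ne0\quad\text{for } \Re s>1-\delta \text{ and every number field } K.
\end{equation}
Building on the work of OpenAI \cite{OAI}, Cureton and Thorner
\cite[Theorem 1.1]{CT} proved this with $\delta=1/32$, and Liu
\cite[Main theorem]{Liu} showed that one may take $\delta=0.1251$. These works are
preprints, and we quote their results without reproving them. A proof that
$\delta=1/2$ is admissible has also been announced \cite{ERH}; we do not rely on it.
From now on $\delta$ is any fixed number for which \eqref{Z} holds.
Theorems~\ref{thmtau}, \ref{thmmain} and~\ref{thmexp} and \corref{cormain} depend on
\eqref{Z}. Theorems~\ref{thmsharp} and~\ref{thmelem} do not.

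\begin{thm}\label{thmtau}
Let $g$ be a real valued function with $g(x)\to0$ as $x\to\infty$. Then almost all
primes $p$ satisfy
$$
P(\tau(p^m))~>~p^{g(p)}\quad\text{for all } m\ge1 .
$$
Moreover, for each $n\ge1$, we have $P(\tau(p^{2n}))>p^{1/24}$ on a set of lower
density at least $1-\frac{1}{132\,\varphi(2n+1)}$, and $P(\tau(p^{2n}))>p^{1/16}$
on a set of positive lower density.
\end{thm}

Now let $f=\sum_{n\ge1}a_f(n)e^{2\pi inz}$ be any normalized newform of weight
$k\ge2$, level $N$ and character $\chi$. It may have complex multiplication (CM),
and its coefficients need not be rational. Our main result is the following.

\begin{thm}\label{thmmain}
There is a constant $c=c(f)>0$ with the following property. Let $M\ge1$ be an
integer, let $2\le y\le x^c$ and put $u=\log x/\log y$. Then the number of primes
$p\le x$ such that
$$
a_f(p^m)\ne0\quad\text{and}\quad P(a_f(p^m))\le y\quad\text{for some } m\ge M
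$$
is
$$
\ll_f~\pi(x)\,(Mu)^{-cu}~+~x^{1-c}.
$$
\end{thm}

\begin{cor}\label{cormain}
Suppose that $g(x)\to0$ and $M(x)\to\infty$ as $x\to\infty$. Then for almost all
primes $p$, every non-zero coefficient $a_f(p^m)$ satisfies
$$
P(a_f(p^m))>p^{g(p)}\ \text{ if } m\ge1,
\qquad
P(a_f(p^m))>p^{c}\ \text{ if } m\ge M(p).
$$
\end{cor}

For the forms considered in \cite{GN} and a fixed $m$, the constants can be made
explicit.

\begin{thm}\label{thmexp}
Let $f$ be non-CM, with trivial character and integer coefficients, and let $m\ge1$.
\begin{enumerate}
\item[(a)] Let $r\ge1$ be an integer, let $u>3r/\delta$ and put
$U=\frac12(k-1)\varphi(m+1)u$. The set of primes with $P(a_f(p^m))\le p^{1/u}$ has
upper density at most
$$
\frac{1}{U(U-1)\cdots(U-r+1)} .
$$
\item[(b)] If $m\ge2$ and $0<\vartheta<\delta/2$, then the set of primes with
$P(a_f(p^m))>p^{\vartheta}$ has positive lower density.
\end{enumerate}
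\end{thm}

\begin{rmk}
For these forms and one fixed $m$, the bound $p^{g(p)}$ can be obtained by using
\eqref{Z} in place of GRH in \cite{BGN,GN}, and we claim no novelty for that step.
Theorems~\ref{thmmain} and~\ref{thmexp} go beyond what was known under GRH. For
example, take $\delta=1/2$ and $m=q-1$. In place of \eqref{oldGRH}, we obtain the
exponent $1/13$ outside a set of upper density at most $\frac1{156(k-1)^2}$, any
exponent below $1/6$ outside a set of upper density at most $\frac1{3(k-1)(q-1)}$,
and any exponent below $1/4$ on a set of positive lower density.
\end{rmk}

Let $\varrho$ be Dickman's function. It is positive, and
$\varrho(u)=u^{-(1+o(1))u}$ as $u\to\infty$. We deduce the next result from a
theorem of Fouvry and Iwaniec \cite{FI}.

\begin{thm}\label{thmsharp}
Let $f$ be the CM newform of weight $2$ and level $32$. For every $u>0$, the set of
primes with $a_f(p)\ne0$ and $P(a_f(p))\le p^{1/u}$ has density
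$\frac12\varrho(u/2)$.
\end{thm}

\begin{rmk}
Thus, in statements about all newforms, the factor $u^{-cu}$ of \thmref{thmmain} is
optimal up to the value of $c$, and the function $g$ of \corref{cormain} cannot be
replaced by a positive constant. We expect the same for each non-CM form and each
fixed $m$, but we have not proved it. In particular, the optimality of the first
part of \thmref{thmtau} remains a conjecture.
\end{rmk}

Finally, for $m\ge2$, the exponent $1/8$ in \eqref{old} can be raised above $1$
without \eqref{Z}.

\begin{thm}\label{thmelem}
Let $f$ have trivial character and integer coefficients, and let
$A<1+\frac1{2k-3}$. There is an $\e>0$ such that all but $O(x^{1-\e})$ primes
$p\le x$ satisfy
$$
P(a_f(p^m))~>~(\log p)^A\quad\text{for all } m\ge2 \text{ with } a_f(p^m)\ne0 .
$$
\end{thm}

The article is organized as follows. In \S2 we collect the results that we quote on
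Galois representations and the Chebotarev density theorem. In \S3 we pass, as in
\cite{BGPS,GN}, from $a_f(p^{n-1})$ to its $n$-th cyclotomic factor. In \S4 we
estimate how often this factor is divisible by a given integer, uniformly in $n$.
The theorems are proved in \S5. There we first show that a cyclotomic factor without
large prime divisors nearly always has a large radical. We then replace the first
moment used in \cite{BGN,GN} by a factorial moment of order proportional to $u$,
which gives a bound that can be summed over $n$.

\section{Preliminaries}

Implied constants may depend on $f$ and $\delta$. Fix a number field $E$ containing
the $a_f(n)$ and the values of $\chi$. If $f$ has CM by the imaginary quadratic field
$K_0$, we require $E$ to contain $K_0$ and the values of the associated Hecke
character. Let $\cO$ be the ring of integers of $E$, and put
\begin{equation}\label{consts}
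D=[E:\Q],\qquad e_0=2\cdot D!,\qquad \eta=\frac{\delta}{20D}.
\end{equation}

\subsection{Galois representations attached to newforms}\label{galois}
By Deligne \cite{De1}, there is a continuous representation
$$
\rho:\Gal(\overline\Q/\Q)\longrightarrow\prod_\ell\GL_2(\cO\otimes\Z_\ell)
$$
whose $\ell$-component is unramified at each $p\nmid\ell N$ and sends a Frobenius
element $\sigma_p$ to a matrix of trace $a_f(p)$ and determinant $\chi(p)p^{k-1}$.
Let $G$ be the image of $\rho$ if $f$ is non-CM, and the image of
$\Gal(\overline\Q/K_0)$ otherwise. Let $\mu$ be the Haar probability measure on $G$.
An embedding $\iota:E\to\overline\Q_\ell$ sends $g\in G$ to a matrix
$g_\iota\in\GL_2(\overline\Z_\ell)$.

The following facts are due to Momose, Ribet and Loeffler; see \cite{Ri} and
\cite[\S2.2, Theorem 2.3.1 and \S2.4]{Lo}. In suitable bases, they hold with a finite
set of primes $S$, which we take to contain the prime divisors of $6N$.
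\begin{itemize}
\item If $f$ is non-CM and $\ell\notin S$, then $G$ contains $\SL_2(\Z_\ell)$,
embedded with trivial components away from $\ell$. For all $\ell$ and $\iota$, every
open subgroup of $G$ has Zariski dense image in $\GL_2$ under $g\mapsto g_\iota$.
\item If $f$ has CM, then $G$ is diagonal and contains
$\diag(\gamma^{k-1},\bar\gamma^{k-1})$ for all $\gamma$ in an open subgroup of
$\prod_\ell(\cO_{K_0}\otimes\Z_\ell)^\times$. This subgroup contains the whole factor
at each $\ell\notin S$.
\end{itemize}
For an invertible matrix $g$, put $t(g)=\tr(g)^2/\det g$. In both cases it follows
that $g\mapsto t(g_\iota)$ is not constant on any non-empty open subset of $G$.

\subsection{The Chebotarev density theorem}
Let $L/F$ be a Galois extension of number fields with group $T$, let $D_L$ be the
absolute discriminant of $L$, and let $C\subseteq T$ be stable under conjugation. By
\eqref{Z}, for $x\ge2$ the number of unramified primes of $F$ with norm at most $x$
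and Frobenius in $C$ is
\begin{equation}\label{cheb}
\frac{|C|}{|T|}\Big(\Li(x)+O_\delta\big(x^{1-\delta}(\log D_L+[L:\Q]\log x)\big)\Big).
\end{equation}
For $\delta=1/2$ this is the theorem of Lagarias and Odlyzko \cite{LO}, in the form
of \cite[Th\'eor\`eme 4]{Se}. The proof for general $\delta$ is the same, because
every non-trivial zero $s$ of $\zeta_L$ satisfies $\delta\le\Re s\le1-\delta$ and so
contributes $O_\delta(x^{1-\delta}/(1+|\Im s|))$ to the explicit formula. See also
Frei, Sofos and Widmer \cite{FSW}.

\begin{lem}\label{lemcheb}
Let $K/\Q$ be a Galois extension with group $\Gamma$, unramified at the primes not
dividing $Q$. Let $H$ be a subgroup of $\Gamma$, let $\phi:H\to T$ be a surjective
homomorphism, and let $C\subseteq T$ be stable under conjugation. For $g\in\Gamma$,
let $I(g)$ be the number of cosets $sH$ with $s^{-1}gs\in\phi^{-1}(C)$. Then
$$
\sum_{p\le x,\ p\nmid Q}I(\sigma_p)~=~\frac{|C|}{|T|}\Li(x)
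+O\big(|C|\,[\Gamma:H]\,x^{1-\delta}\log(Q|\Gamma|x)\big).
$$
\end{lem}

\begin{proof}
We may assume that $C$ is non-empty. Apply \eqref{cheb} with $F=K^H$ and
$L=K^{\ker\phi}$. For $p\nmid Q$, there are exactly $I(\sigma_p)$ primes of $F$ with
norm $p$ and Frobenius in $C$. The primes of $F$ of norm at most $x$ which divide $Q$
or have degree above one number $O([\Gamma:H](\sqrt x+\log Q))$. Finally,
$[L:\Q]=|T|[\Gamma:H]$, and \cite[Proposition 6]{Se} gives
$\log D_L/[L:\Q]\le\log D_K/|\Gamma|\le\log(Q|\Gamma|)$.
\end{proof}

\subsection{Deligne's bound and the Sato--Tate theorem}
For $p\nmid N$, let $\alpha_p,\beta_p$ be the roots of
$X^2-a_f(p)X+\chi(p)p^{k-1}$, and put
$$
t_p~=~\frac{a_f(p)^2}{\chi(p)p^{k-1}}
~=~\frac{\alpha_p}{\beta_p}+\frac{\beta_p}{\alpha_p}+2 .
$$
By Deligne \cite{De2}, every complex conjugate of $t_p$ lies in $[0,4]$. If $f$ is
non-CM with trivial character, the Sato--Tate theorem \cite[Theorem B]{BGHT} shows
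that the $t_p$ are equidistributed in $[0,4]$ for a measure without atoms.

\section{Cyclotomic polynomials and primitive divisors}

For $n\ge2$, let $\Phi_n(X,Y)$ be the homogeneous cyclotomic polynomial. Let $\psi_n$
be the minimal polynomial of $\zeta+\zeta^{-1}+2$, where $\zeta$ is a primitive
$n$-th root of unity, and let $\Psi_n(X,Y)$ be its homogenization. Then
\begin{equation}\label{PsiPhi}
\Psi_n((X+Y)^2,XY)=
\begin{cases}\Phi_n(X,Y)&\text{if } n\ge3,\\ \Phi_2(X,Y)^2&\text{if } n=2.\end{cases}
\end{equation}
For $p\nmid N$, the Hecke recursion gives
\begin{equation}\label{factor}
a_f(p^m)~=~\prod_{n\mid m+1,\ n\ge2}\Phi_n(\alpha_p,\beta_p),
\end{equation}
and each factor lies in $\cO$. We define
$$
B_n(p)~=~N_{E/\Q}\,\Psi_n\big(a_f(p)^2,\chi(p)p^{k-1}\big)~\in~\Z .
$$
Call $p$ \emph{good} if $p\nmid N$ and $a_f(p)$ is coprime to $p$ in $\cO$. For such
$p$, the number $t_p$ is non-integral exactly at the primes above $p$. Hence
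\emph{distinct good primes have distinct $t_p$}. In the CM case, good primes split
in $K_0$.

\begin{lem}\label{lemgood}
\begin{enumerate}
\item[(a)] Suppose that $p\nmid N$, $m\ge1$, $a_f(p^m)\ne0$ and
$P(a_f(p^m))\le y<p$. Then $p$ is good, and $P(B_n(p))\le y$ for every divisor
$n\ge2$ of $m+1$.
\item[(b)] Let $p$ be good and $n\ge2$. Then $B_n(p)\ne0$, and each prime
$\ell\mid B_n(p)$ satisfies $\ell\mid n$ or $\ell^{e_0}\equiv1\pmod n$. Moreover,
$n\ll P(B_n(p))^{2D}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the congruence $a_f(p^m)\equiv a_f(p)^m\pmod p$ together with
\eqref{PsiPhi} and \eqref{factor}.

In (b), $\Psi_n(a_f(p)^2,\chi(p)p^{k-1})$ is congruent modulo $p$ to a power of
$a_f(p)$, so it is non-zero. The algebraic integers $\alpha_p,\beta_p$ are coprime.
If $\ell\mid B_n(p)$ and $\ell\nmid n$, then some prime $\fp\mid\ell$ of
$E(\alpha_p)$ divides $\Phi_n(\alpha_p,\beta_p)$, and $\alpha_p/\beta_p$ has order
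$n$ modulo $\fp$. The residue degree of $\fp$ divides $e_0$, so $n\mid\ell^{e_0}-1$.

As $\alpha_p,\beta_p$ are coprime and their product is not a unit, their ratio is
not a root of unity. Schinzel's theorem \cite[Theorem 1]{Sc} states that, for such a
pair and all $n$ above a bound depending only on the degree of the ratio, there is a
prime ideal $\fp$ modulo which the ratio has order exactly $n$. This $\fp$ divides
$\Phi_n(\alpha_p,\beta_p)$, so $n<N\fp\le P(B_n(p))^{2D}$.
\end{proof}

We normalize the absolute value on $\overline\Q_\ell$ by $|\ell|_\ell=1/\ell$.

\begin{lem}\label{lemroot}
For every $t\in\overline\Q_\ell$, there is a root $\xi$ of $\psi_n$ with
$|t-\xi|_\ell\le n|\psi_n(t)|_\ell$.
\end{lem}

\begin{proof}
This is clear for $n=2$, so let $n\ge3$. Let $\xi=\zeta+\zeta^{-1}+2$ be a root
nearest to $t$. Then $|t-\xi'|_\ell\ge|\xi-\xi'|_\ell$ for every root $\xi'$, and so
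$|\psi_n(t)|_\ell\ge|t-\xi|_\ell|\psi_n'(\xi)|_\ell$. The polynomial
$\Phi_n(X,1)=X^{\varphi(n)/2}\psi_n(X+X^{-1}+2)$ divides $X^n-1$. Differentiating at
$\zeta$, we see that $\psi_n'(\xi)$ divides $n$. Hence $|\psi_n'(\xi)|_\ell\ge1/n$.
\end{proof}

\section{Divisibility of the cyclotomic factors}

\subsection{Estimates uniform in $n$}

\begin{lem}\label{lempoly}
Let $F\in\overline\Z_\ell[z_1,z_2]$ have degree at most $d$, where $d\ge1$, and at
least one unit coefficient. In $\Z_\ell^2$, the set $\{|F|_\ell<1\}$ has measure at
most $d/\ell$, and the set $\{|F|_\ell\le\e\}$ has measure at most $2d\e^{1/(2d)}$.
\end{lem}

\begin{proof}
The first claim is the usual bound for the number of zeros in $\F_\ell^2$ of a
non-zero polynomial. For the second, we may assume that $\e<1$. A polynomial in one
variable with a unit coefficient is a unit times a product of factors $az-b$ with
$\max(|a|_\ell,|b|_\ell)=1$. If its value has size at most $\e$, then some factor has
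size at most $\e^{1/d}$. This forces $|a|_\ell=1$ and confines $z$ to a disc of radius
$\e^{1/d}$. So in one variable the measure is at most $d\e^{1/d}$.

Now write $F=\sum_iF_i(z_1)z_2^i$, and choose an $F_i$ with a unit coefficient.
Outside a set of $z_1$ of measure at most $d\e^{1/(2d)}$, we have
$|F_i(z_1)|_\ell>\e^{1/2}$. For such $z_1$, apply the one-variable bound to
$F(z_1,\cdot)$ divided by its largest coefficient.
\end{proof}

For $g\in G$, put $\cN_n(g)=N_{E/\Q}\Psi_n(\tr(g)^2,\det g)\in\prod_\ell\Z_\ell$. Its
$\ell$-component is
\begin{equation}\label{normprod}
\prod_{\iota:E\to\overline\Q_\ell}\ \prod_{\psi_n(\xi)=0}
\big(\tr(g_\iota)^2-\xi\det g_\iota\big).
\end{equation}
For integers $d\ge1$ and $b$, let
$\mu_n(d,b)=\mu\{g\in G:\cN_n(g)\equiv b \bmod d\}$.

\begin{lem}\label{lemlocal}
There are constants $C_0\ge1$ and $\kappa>0$ depending only on $f$, and numbers
$w_n(\ell^j)\in[0,1]$ for $n\ge2$, $\ell\notin S$ and $j\ge1$, with the following
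properties.
\begin{enumerate}
\item[(a)] If $d$ has no prime factor in $S$, then
$\mu_n(d,0)\le\prod_{\ell^j\|d}w_n(\ell^j)$.
\item[(b)] If $\ell\notin S$ and $b\in\Z$, then $w_n(\ell)$ and $\mu_n(\ell,b)$ are
at most $C_0\varphi(n)/\ell$.
\item[(c)] We have $w_n(\ell^j)\le C_0n^2\ell^{-\kappa j}$ for $\ell\notin S$, and
$\mu_n(\ell^j,0)\le C_0n^2\ell^{-\kappa j}$ for every $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\ell\notin S$, we define a set $Z_\ell\subseteq\Z_\ell^2$ of measure at least
$1/2$ and a map $h_\ell:Z_\ell\to G$ whose values are trivial away from $\ell$. If
$f$ is non-CM, take
$$
Z_\ell=\Z_\ell^2,\qquad
h_\ell(z)=\begin{pmatrix}1+z_1z_2&z_1\\ z_2&1\end{pmatrix}.
$$
If $f$ has CM, put $\gamma=z_1+z_2\sqrt{\operatorname{disc}K_0}$, let $Z_\ell$ be the
set where $\gamma\bar\gamma$ is a unit, and take
$h_\ell(z)=\diag(\gamma^{k-1},\bar\gamma^{k-1})$.

For any $g\in G$, $\iota:E\to\overline\Q_\ell$ and $\xi\in\overline\Z_\ell$, the
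function
\begin{equation}\label{Fz}
z\longmapsto\tr\big((gh_\ell(z))_\iota\big)^2-\xi\det\big((gh_\ell(z))_\iota\big)
\end{equation}
is a polynomial of degree at most $2k$. It is non-constant modulo the maximal ideal
of $\overline\Z_\ell$. Indeed, in the non-CM case the determinant does not depend on
$z$, while the coefficients of $z_1z_2$ and $z_2$ in the trace form the first row of
$g_\iota$. In the CM case, $\gamma$ and $\bar\gamma$ reduce to independent linear
forms, and the coefficient of $\gamma^{2k-2}$ is a unit.

Let $w_n(\ell^j)$ be the supremum over $g\in G$ of the probability that
$\ell^j\mid\cN_n(gh_\ell(z))$, where $z$ is uniformly distributed in $Z_\ell$. If $g$
has distribution $\mu$ and the $z_\ell\in Z_\ell$ are chosen independently, then
$g\prod_{\ell\mid d}h_\ell(z_\ell)$ again has distribution $\mu$. Once $g$ is fixed,
its $\ell$-component depends only on $z_\ell$. This proves (a).

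By \eqref{normprod}, the $\ell$-component of $\cN_n(gh_\ell(z))-b$ is a polynomial of
degree at most $2kD\varphi(n)$ with non-constant reduction. So (b) follows from
\lemref{lempoly} and the same averaging.

If $\ell^j\mid\cN_n(g)$, then $|\psi_n(t(g_\iota))|_\ell\le\ell^{-j/D}$ for some
$\iota$. By \lemref{lemroot},
\begin{equation}\label{close}
|t(g_\iota)-\xi|_\ell~\le~\e:=n\ell^{-j/D}
\end{equation}
for one of at most $Dn$ pairs $(\iota,\xi)$. To prove (c), it is therefore enough to
bound the probability of \eqref{close} by $O(\e^{\kappa_0})$ for some fixed
$\kappa_0\in(0,1]$, uniformly in $\ell$ and $\xi$. For $\ell\notin S$, with
$gh_\ell(z)$ in place of $g$, this is \lemref{lempoly} applied to \eqref{Fz}.

For each of the finitely many $\iota$ with $\ell\in S$, the image $G_\iota$ of $G$ is
a compact $\ell$-adic Lie group. By \S\ref{galois}, the analytic function
$F(g,g')=t(g)-t(g')$ on $G_\iota\times G_\iota$ does not vanish identically near any
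point. By the Weierstrass preparation theorem, in suitable local coordinates it is
the product of a non-vanishing function and a monic polynomial in the last
coordinate. By compactness, the set $\{|F|_\ell\le\e\}$ has measure
$O(\e^{2\kappa_0})$ for some $\kappa_0>0$. If $g$ and $g'$ both satisfy
\eqref{close}, then $(g_\iota,g'_\iota)$ lies in this set. Hence \eqref{close} has
probability $O(\e^{\kappa_0})$, uniformly in $\xi$.
\end{proof}

\begin{lem}\label{lemcount}
Uniformly for $n\ge2$, $b\in\Z$ and $d\le2x^{2\eta}$, we have
$$
\#\{p\le x: p\text{ good},\ B_n(p)\equiv b\bmod d\}
~\le~\mu_n(d,b)\Li(x)+O(x^{1-10\eta}).
$$
\end{lem}

\begin{proof}
Apply \lemref{lemcheb} with $\Gamma=H=T$ the image of $\rho$ modulo $d$, with $Q=dN$,
and with $C$ the image of $\{g\in G:\cN_n(g)\equiv b\bmod d\}$. Every prime
$p\nmid d$ that we are counting has its Frobenius in $C$, and
$|C|/|\Gamma|\le\mu_n(d,b)$. Since $|\Gamma|\le d^{4D}\ll x^{2\delta/5}$, the error is
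$O(x^{1-\delta/2})$. Finally, $\delta/2\ge10\eta$.
\end{proof}

\subsection{Sharper estimates for integer coefficients}\label{integer}
In this subsection $f$ is as in \thmref{thmexp}, so $k$ is even and we take $E=\Q$.
We fix $n\ge2$, allow implied constants to depend on $n$, and add the prime divisors
of $n$ to $S$. For $p\nmid N$ and $\ell\notin S$, put
$$
b_p=\Phi_n(\alpha_p,\beta_p)\in\Z,\qquad
v(\ell)=\frac{\varphi(n)}2\sum_{\substack{s=\pm1\\ n\mid\ell-s}}\frac1{\ell-s}.
$$
Let $\pi_n(x,d)=\#\{p\le x:p\nmid N,\ d\mid b_p\}$. The use of Cartan and Borel
subgroups in the next lemma follows Serre \cite{Se} and Murty, Murty and Saradha
\cite{MMS}. The point of part (a) is that the modulus $\ell^2$ has the same error
term as the modulus $\ell$.

\begin{lem}\label{lemcartan}
Let $\e>0$.
\begin{enumerate}
\item[(a)] Let $d\le x$ be cube-free, with radical $d_0$ and no prime factor in $S$.
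Then
$$
\pi_n(x,d)~\le~\Li(x)\,\frac{d_0}{d}\prod_{\ell\mid d}v(\ell)
+O_\e(d_0^2x^{1-\delta+\e}).
$$
\item[(b)] If $\ell\le x$, $\ell\notin S$ and $\ell\equiv1\pmod n$, then
$$
\pi_n(x,\ell)~\ge~\frac{\varphi(n)}{2(\ell-1)}\Li(x)+O(\ell x^{1-\delta}\log x).
$$
\end{enumerate}
\end{lem}

\begin{proof}
The image of $G$ modulo $d$ contains $\SL_2(\Z/d\Z)$, and its determinants are all
the $(k-1)$-th powers of units. Since $k-1$ is odd, $G$ maps onto
$\Gamma=\PGL_2(\Z/d\Z)$.

(a) Let $\ell^j\|d$, $R=\Z/\ell^j\Z$ and $s=\pm1$. Choose $\lambda\in R^\times$ with
Legendre symbol $s$, and put
$$
\cA=R\left[\begin{pmatrix}0&\lambda\\1&0\end{pmatrix}\right],\qquad W=\diag(1,-1).
$$
Then $M_2(R)=\cA\oplus\cA W$, and $Wa=\bar aW$ for $a\in\cA$, where
$\bar a=\tr(a)-a$. Let $H_{\ell,s}$ be the image in $\PGL_2(R)$ of the group
$$
\{a+\ell bW: a\in\cA^\times,\ b\in\cA\}.
$$
It is the inverse image of a Cartan subgroup modulo $\ell$, so it has index
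$\ell(\ell+s)$. Because $\ell^2=0$ in $R$, the map $a+\ell bW\mapsto a$ is
multiplicative and preserves trace and determinant. It induces a homomorphism of
$H_{\ell,s}$ onto $T_{\ell,s}=\cA^\times/R^\times$, a cyclic group of order
$\ell^{j-1}(\ell-s)$. Let $C_{\ell,s}$ be the set of elements of order $n$ in
$T_{\ell,s}$. It has $\varphi(n)$ elements if $n\mid\ell-s$, and is empty otherwise.

Suppose that $p\nmid dN$ and $d\mid b_p$. Modulo $\ell$, the eigenvalues of
$\rho(\sigma_p)$ have a ratio of order $n$, so they are distinct. Hence
$\rho(\sigma_p)$ is conjugate into $H_{\ell,s}$ for one of the signs $s$. At least
two cosets achieve this, since $W$ normalizes $H_{\ell,s}$ and does not belong to it.
If $a+\ell bW$ is such a conjugate, then $\Phi_n(a,\bar a)=0$ in $\cA$, so $a/\bar a$
has order $n$. The map $a\mapsto a/\bar a$ is injective on $T_{\ell,s}$, so the class
of $a$ lies in $C_{\ell,s}$.

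For each of the $2^{\omega(d)}$ choices of signs, apply \lemref{lemcheb} to the
products over $\ell\mid d$ of the $H_{\ell,s}$, the $T_{\ell,s}$ and the
$C_{\ell,s}$. Every $p$ as above has $I(\sigma_p)\ge2^{\omega(d)}$ for one of these
choices. Also
$$
|C|\,[\Gamma:H]~\le~(2\varphi(n))^{\omega(d)}d_0^2~\ll_\e~d_0^2x^{\e/2}.
$$
Adding over the signs and dividing by $2^{\omega(d)}$ gives (a).

(b) Apply \lemref{lemcheb} to the upper triangular subgroup $H$ of
$\PGL_2(\F_\ell)$, which has index $\ell+1$. Let $\phi:H\to\F_\ell^\times$ be the
ratio of the diagonal entries, and let $C$ be the set of elements of order $n$. Then
$I(\sigma_p)\le2$, and $I(\sigma_p)=0$ unless $\ell\mid b_p$.
\end{proof}

\section{Largest prime factor of Fourier coefficients at prime powers}

Throughout this section $x$ is sufficiently large.

\subsection{The size and the radical of $B_n(p)$}
Here $f$ is again an arbitrary newform of weight $k\ge2$.

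\begin{lem}\label{lemsize}
There is a constant $c_1>0$ such that all but $O(x^{1-\eta})$ good primes $p\le x$
satisfy
$$
\log|B_n(p)|~\ge~2c_1\varphi(n)\log x\quad\text{for all } 2\le n\le x^\eta .
$$
\end{lem}

\begin{proof}
We may assume that $p>\sqrt x$. For $\iota:E\to\C$, write
$\iota(t_p)=4\cos^2\theta_{p,\iota}$ with $\theta_{p,\iota}\in[0,\pi/2]$. If
$p,p'\le x$ are distinct good primes, then $(pp')^{k-1}(t_p-t_{p'})$ is a non-zero
algebraic integer whose conjugates have size at most $4x^{2k-2}$. Taking its norm,
we find that
$$
|\theta_{p,\iota}-\theta_{p',\iota}|~\ge~\tfrac14|\iota(t_p-t_{p'})|
~\ge~(4x^{2k-2})^{-D}~\ge~x^{-2kD}.
$$
So only $O(x^{2\eta})$ good primes $p\le x$ have some $\theta_{p,\iota}$ within
$x^{-2kD}$ of a number $\pi a/d$ with $a\in\Z$ and $1\le d\le x^\eta$. Discard them.

For the remaining primes, each $\theta=\theta_{p,\iota}$ satisfies
$x^{-2kD}\le|2\sin d\theta|\le2$ for all $d\le x^\eta$. If $n\ge3$, then
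$|\psi_n(4\cos^2\theta)|=|\Phi_n(e^{i\theta},e^{-i\theta})|$. By M\"obius inversion,
this is a product over $d\mid n$ of the numbers $|2\sin d\theta|$ with exponents in
$\{0,\pm1\}$. Writing $\sigma_0(n)$ for the number of divisors of $n$, we get
$$
|B_n(p)|^{1/D}~\ge~p^{(k-1)\varphi(n)/2}\,x^{-2kD\sigma_0(n)}~\ge~x^{\varphi(n)/8}
$$
for $n_1\le n\le x^\eta$, where $n_1\ge3$ depends only on $k$ and $D$.

For $n<n_1$, choose a prime $\ell\in[x^{2\eta},2x^{2\eta}]$. By
\lemref{lemlocal}(b) and \lemref{lemcount}, each integer is equal to $B_n(p)$ for
only $O(x^{1-2\eta})$ good primes $p\le x$. Hence $|B_n(p)|>x^\eta$ with
$O(x^{1-\eta})$ exceptions. The lemma follows with $2c_1=\min(1/8,\eta/n_1)$.
\end{proof}

Let $\cL_n$ be the set of primes $\ell\notin S$ with $\ell^{e_0}\equiv1\pmod n$.

\begin{lem}\label{lemrad}
There are constants $c_2>0$ and $0<\nu\le\eta$ such that the following holds for all
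but $O(x^{1-\nu})$ good primes $p\le x$. Whenever $2\le n\le x^\nu$ and
$P(B_n(p))\le x^\nu$, we have
$$
\sum_{\ell\in\cL_n,\ \ell\mid B_n(p)}\log\ell~\ge~c_2\varphi(n)\log x .
$$
\end{lem}

\begin{proof}
Fix an integer $J$ with $\kappa J\ge2+2e_0+\log C_0/\log2$. If $\ell\in\cL_n$, then
$n<\ell^{e_0}$, so \lemref{lemlocal}(c) gives $w_n(\ell^{Ji})\le\ell^{-2i}$ for all
$i\ge1$. By \lemref{lemlocal}(a),
\begin{equation}\label{hJ}
\mu_n(h^J,0)\le h^{-2}\quad\text{if all prime factors of $h$ lie in }\cL_n .
\end{equation}
Put $\e=\min(\eta,c_1/(|S|+2))$ and $\nu=\e/(5J)$, so that $\kappa\e\ge10\nu$. We
discard the exceptions to \lemref{lemsize} and two further sets of good primes.

The first set consists of the $p$ for which some $B_n(p)$ with $n\le x^\nu$ is
divisible by a prime power $\ell^j>x^\e$ with $\ell\le x^\nu$. Taking $j$ minimal, we
have $\ell^j\le x^{2\eta}$. By \lemref{lemlocal}(c) and \lemref{lemcount}, summed
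over $n$ and $\ell$, this set has size
$$
\ll~x^{2\nu}\big(x^{1+2\nu-\kappa\e}+x^{1-10\eta}\big)~\ll~x^{1-\nu}.
$$

The second set consists of the $p$ for which some $B_n(p)$ with $n\le x^\nu$ is
divisible by a power $h^J>x^\e$, where $h$ is composed of primes of $\cL_n$ not
exceeding $x^\nu$. Replacing $h$ by a divisor, we may assume that
$x^{5\nu}<h\le x^{6\nu}$, and then $h^J\le x^{2\eta}$. By \eqref{hJ} and
\lemref{lemcount}, this set has size
$$
\ll~x^{\nu}\big(x^{1-5\nu}+x^{6\nu+1-10\eta}\big)~\ll~x^{1-\nu}.
$$

Let $p$ be a remaining prime, and let $n$ be as in the statement. By
\lemref{lemgood}(b), at most $|S|+\omega(n)\le(|S|+1)\varphi(n)$ prime factors of
$B_n(p)$ lie outside $\cL_n$. Each contributes at most $\e\log x$ to
$\log|B_n(p)|$. The rest of $|B_n(p)|$ is a $J$-th power not exceeding $x^\e$, times
an integer free of $J$-th powers. Therefore
$$
2c_1\varphi(n)\log x~\le~(|S|+2)\,\e\,\varphi(n)\log x
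+J\sum_{\ell\in\cL_n,\ \ell\mid B_n(p)}\log\ell .
$$
We may take $c_2=c_1/J$.
\end{proof}

\subsection{Proof of \thmref{thmmain}}
We use the following inequality, which is a discrete form of the one behind the
classical bound $\varrho(u)\le1/\Gamma(u+1)$. If finitely many numbers
$s_i\in[0,1]$ have sum at least $V$, and $V\ge r$, then
\begin{equation}\label{fall}
\sum_{i_1,\dots,i_r\text{ distinct}}s_{i_1}\cdots s_{i_r}~\ge~V(V-1)\cdots(V-r+1).
\end{equation}
Indeed, once $i_1,\dots,i_{r-1}$ are fixed, the sum over $i_r$ is at least $V-r+1$,
and we conclude by induction.

Put $c_3=\min(\eta,c_2/2)$ and $r=\lfloor c_3u\rfloor$. Assume that $u\ge u_0$, where
$u_0$ is large in terms of $f$. In particular, $r\ge\max(4,c_3u/2)$ and
$y^{2D}\le x^{\nu/2}$. Discard the primes $p\le y$, those dividing $N$, and the
exceptions to \lemref{lemrad}. There are $O(x^{1-\nu})$ of these. By
\lemref{lemgood}, every other prime counted in the theorem is good and satisfies
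$P(B_n(p))\le y$ for some $n$ with $M<n\le x^\nu$. Let $R_n$ be the number of such
primes for a given $n$.

Set $s_\ell=\log\ell/\log y$ and $V=c_2\varphi(n)u$, so that $V\ge2r$. By
\lemref{lemrad}, for each prime counted by $R_n$, the $s_\ell$ with $\ell\in\cL_n$
and $\ell\mid B_n(p)$ lie in $[0,1]$ and have sum at least $V$. Hence \eqref{fall}
gives
$$
R_n\Big(\frac V2\Big)^r~\le~\sum_{\ell_1,\dots,\ell_r}s_{\ell_1}\cdots s_{\ell_r}\,
\#\{p\le x:p\text{ good},\ \ell_1\cdots\ell_r\mid B_n(p)\},
$$
where the $\ell_i\le y$ are distinct primes of $\cL_n$. Since $y^r\le x^\eta$,
\lemref{lemlocal}(a) and \lemref{lemcount} yield
\begin{equation}\label{Rn}
R_n~\le~\Li(x)\Big(\frac{2W_n}{V}\Big)^r+O(x^{1-9\eta}),
\qquad W_n=\sum_{\ell\le y,\ \ell\in\cL_n}s_\ell\,w_n(\ell).
\end{equation}

The primes of $\cL_n$ lie in at most $2e_0^{\omega(n)}$ reduced classes modulo $n$,
and $w_n(\ell)\le\min(1,C_0\varphi(n)/\ell)$. In each class, the primes
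$\ell\le n^2$ contribute at most $1+C_0\sum_{i\le n}1/i$ to $W_n$. The primes
$n^2<\ell\le y$ contribute $O(1)$, by the Brun--Titchmarsh inequality on dyadic
intervals. Thus
$$
W_n~\ll~e_0^{\omega(n)}\log n~\ll~\varphi(n)\,n^{-1/2}.
$$
If $u_0$ is large enough, it follows that $2W_n/V\le(nu)^{-1/2}$. As $r\ge4$, we have
$\sum_{n>M}n^{-r/2}\le M^{1-r/2}\le M^{-r/4}$. Summing \eqref{Rn}, we obtain
$$
\sum_{M<n\le x^\nu}R_n~\le~\Li(x)\,(Mu)^{-r/4}+O(x^{1-8\eta}).
$$
The theorem follows with $c=\min(1/u_0,\ \nu,\ c_3/8)$. \qed

\subsection{Proof of \corref{cormain}}
Fix $u\ge1/c$. Since $g(p)\le1/u$ for all large $p$, \thmref{thmmain} with $M=1$ shows
that the first assertion fails on a set of upper density $O(u^{-cu})$. Now let
$u\to\infty$. Next fix $M$. Since $M(p)\ge M$ for all large $p$, \thmref{thmmain} with
$y=x^c$ shows that the second assertion fails on a set of upper density $O(1/M)$. Now
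let $M\to\infty$. \qed

\subsection{Proof of \thmref{thmexp}}
We use the notation of \S\ref{integer} with $n=m+1$.

(a) Put $y=x^{1/u}$ and $s_\ell=\log\ell/\log y$. Note that $U\ge u/2>3r$. Take
$\e>0$ with $3r/u<\delta-2\e$. We have
$$
|b_p|=p^{(k-1)\varphi(n)/2}\,|\Phi_n(e^{i\theta},e^{-i\theta})|,
\qquad\text{where } t_p=4\cos^2\theta .
$$
By the Sato--Tate theorem, all but $o(\pi(x))$ primes $p\le x$ satisfy
$$
p>y,\qquad p\nmid N,\qquad a_f(p^m)\ne0,\qquad \log|b_p|\ge(U-\e)\log y .
$$
Consider those among them with $P(a_f(p^m))\le y$. They are good, by
\lemref{lemgood}(a).

Let $z>\max S$ be fixed. By \lemref{lemcartan}(a),
$$
\sum_{z<\ell\le y}\pi_n(x,\ell^2)~\ll~\frac{\pi(x)}{z}+y^3x^{1-\delta+\e}.
$$
Choose $z$ so that the left side is at most $\e\pi(x)$ for large $x$. Since
$b_p\mid B_n(p)$, \lemref{lemlocal}(c) and \lemref{lemcount} provide a fixed $j$ such
that at most $\e\pi(x)$ good primes $p\le x$ have $\ell^j\mid b_p$ for some
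$\ell\le z$. Remove these two sets of primes, and let $R$ be the number that remain.

For a remaining $p$, the primes $\ell\le z$ contribute $O_\e(1)$ to $\log|b_p|$, and
the other prime factors of $b_p$ are simple and at most $y$. Hence
$$
\sum_{z<\ell\le y,\ \ell\mid b_p}s_\ell~\ge~V:=U-2\e .
$$
By \eqref{fall} and \lemref{lemcartan}(a),
$$
R\cdot V(V-1)\cdots(V-r+1)~\le~\Li(x)\Big(\sum_{z<\ell\le y}s_\ell\,v(\ell)\Big)^r
+O(y^{3r}x^{1-\delta+\e}).
$$
By Mertens' theorem for arithmetic progressions, the inner sum tends to $1$. So the
right side is $(1+o(1))\pi(x)$. Letting $x\to\infty$ and then $\e\to0$ proves (a).

(b) Fix $\vartheta'$ with $\vartheta<\vartheta'<\delta/2$. By \lemref{lemcartan}(b),
$$
\sum_{\substack{x^\vartheta<\ell\le x^{\vartheta'}\\ \ell\equiv1\bmod n}}\pi_n(x,\ell)
~\ge~\Big(\frac12\log\frac{\vartheta'}{\vartheta}+o(1)\Big)\pi(x).
$$
Here $n\ge3$. If $b_p=0$, then $t_p$ is a rational root of $\psi_n$, so
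$t_p\in\{1,2,3\}$. As $k-1$ is odd, this forces $p\le3$, and these primes contribute
$O(x^{\vartheta'})$ to the sum. Every other $p\le x$ contributes $O(1)$, because
$0<|b_p|\le x^{O(1)}$. Thus $P(b_p)>x^\vartheta$ for $\gg\pi(x)$ primes $p\le x$.
Finally, $b_p$ divides $a_f(p^m)$, which is non-zero for almost all $p$. \qed

\subsection{Proof of \thmref{thmtau}}
If $\tau(p^m)=0$ for some $m$, then by \eqref{factor} the number $t_p$ is a rational
root of some $\psi_n$, so $t_p\in\{0,1,2,3\}$. By the Sato--Tate theorem, such primes
have density zero. The first assertion now follows from \corref{cormain}. For the
others, apply \thmref{thmexp} with $k=12$, $m=2n$ and $\delta=0.1251$. In (a) take
$r=1$ and $u=24$, and in (b) take $\vartheta=1/16$. \qed

\subsection{Proof of \thmref{thmsharp}}
The form $f$ belongs to the curve $Y^2=X^3-X$. We have $a_f(p)=0$ unless
$p\equiv1\pmod4$. In that case $p=a^2+b^2$ for unique positive integers $a,b$ with
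$a$ odd, and $a_f(p)=\pm2a$. Fouvry and Iwaniec \cite[Theorem 1]{FI} proved that,
uniformly for $|\lambda_a|\le1$,
\begin{equation}\label{FIeq}
\sum_{a^2+b^2\le x}\lambda_a\Lambda(a^2+b^2)
=\sum_{a^2+b^2\le x}\lambda_a\fS(a)+O\Big(\frac x{\log x}\Big).
\end{equation}
Here $\fS(a)=\prod_{\ell\nmid a}\big(1-\frac{\chi_4(\ell)}{\ell-1}\big)$, and
$\chi_4$ is the non-trivial character modulo $4$.

The function equal to $\fS(a)$ for odd $a$ and to $0$ for even $a$ has the form
$\fS(1)\prod_{\ell\mid a}(1+h_\ell)$ with $h_\ell\ll1/\ell$. It can therefore be
written as $\sum_{d\mid a}h(d)$ with $\sum_d|h(d)|/d<\infty$. Let $y=x^{1/u+o(1)}$.
By Dickman's theorem and dominated convergence,
\begin{align*}
\sum_{\substack{a\le L,\ a\text{ odd}\\ P(a)\le y}}\fS(a)
&=\sum_{P(d)\le y}h(d)\,\#\{a\le L/d:P(a)\le y\}\\
&=\Big(\varrho(u/2)\sum_d\frac{h(d)}d+o(1)\Big)L
\end{align*}
uniformly for $\sqrt x/\log x\le L\le\sqrt x$. For smaller $L$ the sum is $O(L)$.
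Without the condition $P(a)\le y$, the same formula holds with $1$ in place of
$\varrho(u/2)$.

Take $L=\sqrt{x-b^2}$, sum over $b$, and apply \eqref{FIeq} both with and without the
condition $P(a)\le y$. Without it, the left side of \eqref{FIeq} is asymptotic to
$x/2$. With it, the left side is therefore asymptotic to $\varrho(u/2)x/2$. So there
are $(\frac12\varrho(u/2)+o(1))\pi(x)$ primes $p\le x$ with $a_f(p)\ne0$ and
$P(a_f(p))\le y$. The choices $y=x^{1/u}$ and $y=(x/\log x)^{1/u}$ give the theorem.
\qed

\subsection{Proof of \thmref{thmelem}}
As in Luca and Shparlinski \cite{LS}, we exploit the scarcity of integers having only
small prime factors. The only properties of $f$ that we need are Deligne's bound and
the results of \S3.

We may assume that $A>1$. Fix $\lambda$ with $1-1/A<\lambda<1/(2k-2)$, and put
$y=(\log x)^A$ and $Z=x^{2k-2}$. Then $y^{1-\lambda}=o(\log x)$. By dyadic
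subdivision, it suffices to count the primes $p\in(x/2,x]$ with $a_f(p^m)\ne0$ and
$P(a_f(p^m))\le y$ for some $m\ge2$. The integer $m+1$ has a divisor $q$ which is
either $4$ or an odd prime. By \lemref{lemgood}, $p$ is good, the integer
$$
b~=~\Psi_q(a_f(p)^2,p^{k-1})
$$
is non-zero with $P(b)\le y$, and $q\ll y^2$. As $y=x^{o(1)}$, it is enough to obtain
a power saving for each $q$, uniformly.

\smallskip
\emph{The case $q\in\{3,4\}$.} Here $b=a_f(p)^2-(q-2)p^{k-1}$, so $|b|\le3x^{k-1}$.
By Rankin's method, the number of possible $b$ is
$$
\ll~x^{(k-1)\lambda}\prod_{\ell\le y}(1-\ell^{-\lambda})^{-1}~=~x^{(k-1)\lambda+o(1)}.
$$
Fix $b$. Since $(q-2)p^{k-1}+b$ is a square, Weil's bound confines $p$ to
$\nu_\ell=\ell/2+O(\sqrt\ell)$ classes modulo each $\ell\nmid2(k-1)b$. Gallagher's
larger sieve \cite{Ga} bounds the number of such $p\le x$ by
$$
\sum_\ell\log\ell~\Big/~\Big(\sum_\ell\frac{\log\ell}{\nu_\ell}-\log x\Big),
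$$
for any finite set of these $\ell$ which makes the denominator positive. Take those
with $\ell\le x^{1/2+\e}$, where $\e>0$ is fixed. The denominator is then
$2\e\log x+O(\log\log x)$, and the bound is $O(x^{1/2+\e})$. This case therefore
contributes at most $x^{(k-1)\lambda+1/2+o(1)}$ primes, and $(k-1)\lambda<1/2$.

\smallskip
\emph{The case $q\ge5$.} If $|b|\le Z$, put $d=|b|$. Otherwise, let $d$ be a divisor
of $b$ in $(Z,Zy]$. Since $p\nmid d$, the number $t_p$ reduces to a root $\xi$ of
$\psi_q$ modulo $d$.

We first count the pairs $(d,\xi)$. The discriminant of $\psi_q$ is a power of $q$.
For $\ell\ne q$, it follows that $\psi_q$ has at most $q$ roots modulo $\ell^j$, and
it has none unless $\ell\equiv\pm1\pmod q$. The polynomial $\psi_q(X+4)$ is
Eisenstein at $q$ and has degree at least $2$, so there is one root modulo $q$ and
none modulo $q^2$. By Rankin's method, the number of pairs is at most
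\begin{align*}
2(Zy)^\lambda\prod_{\substack{\ell\le y\\ \ell\equiv\pm1\bmod q}}
\Big(1+\frac q{\ell^\lambda-1}\Big)
&\le2(Zy)^\lambda\exp\Big(O\Big(q\sum_{1\le i\le2y/q}(iq)^{-\lambda}\Big)\Big)\\
&\le2(Zy)^\lambda\exp\big(O(y^{1-\lambda})\big)~=~Z^\lambda x^{o(1)} .
\end{align*}

Now fix $(d,\xi)$. If distinct primes $p,p'$ lead to this pair, then $d$ divides the
non-zero integer $(pp')^{k-1}(t_p-t_{p'})$, so
\begin{equation}\label{gap}
|t_p-t_{p'}|~\ge~d/Z .
\end{equation}
If $d>Z$, this leaves at most four primes, because $t_p\in[0,4]$. If $d\le Z$, then
$d=|b|$. Writing $t_p=4\cos^2\theta$, we have
$$
|\sin q\theta|~\le~|\psi_q(t_p)|~=~d\,p^{-(k-1)(q-1)/2}~\ll~d/Z .
$$
So $t_p$ lies within $O(d/Z)$ of one of the numbers $4\cos^2(\pi j/q)$, and
\eqref{gap} leaves $O(q)$ primes. This case therefore contributes at most
$x^{(2k-2)\lambda+o(1)}$ primes. Since $(2k-2)\lambda<1$, the proof is complete. \qed

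\end{document}
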